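\documentclass[leqno,12pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{times}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\renewcommand{\H}{\operatorname H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\BG}{\operatorname{BG}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\APL}{A_{\mathrm{PL}}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Ques}{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\title[Nonformality of Bogomolov--Guan manifolds]
{A short proof that Bogomolov--Guan manifolds are not formal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
R\'ios Ortiz has shown that every Bogomolov--Guan manifold of complex dimension at least four is nonformal over $\Q$, $\R$ and $\C$. We give a short and elementary proof.

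Our argument multiplies three classes of degree three on a circle bundle. Over a formal base, such a product obeys an identity that follows from $\theta^2=0$, where $\theta$ is the connection form. We show that this identity fails by a computation with eight generators, the same in every dimension. Neither the theory of Massey products nor the domination theorem for formality is needed.
\end{abstract}
\maketitle

\section{Introduction}

A space is formal when its algebra of differential forms can be joined to its cohomology ring by quasi-isomorphisms. Compact K\"ahler manifolds have this property \cite{DGMS}. Simply connected compact symplectic manifolds can fail to have it, already in real dimension eight \cite{FM}. The simply connected non-K\"ahler holomorphic symplectic manifolds of Guan \cite{GuanII,GuanIII} and Bogomolov \cite{Bog} resemble hyper-K\"ahler manifolds in many ways, but they too are nonformal. Guan \cite{Guan25} treated the fourfold and conjectured the general statement, which R\'ios Ortiz proved in \cite{RO}. The purpose of this note is to give a simpler proof.

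We first recall the construction. Fix $n\geq2$ and set $m=n+1$. Take a line bundle $\cL$ on an elliptic curve $E$ whose degree is a nonzero multiple of $m$, and a complex number $\lambda$ with $|\lambda|>1$. The Kodaira surface $S=\cL^\times/\langle\lambda\rangle$ is a principal bundle $\pi:S\to E$ with group $F=\C^\times/\langle\lambda\rangle$. Let $W\subset S^{[m]}$ be the fiber over $0$ of the summation map $S^{[m]}\to\Sym^mE\to E$. Bogomolov constructs a simply connected compact complex manifold $Q$ of dimension $2n$ as a finite branched cover
\begin{equation}\label{eq:cover}
Q\longrightarrow W/F
\end{equation}
of degree $m^2$ (\cite{Bog}, \cite[Theorem~3.3]{BKKY}).

\begin{Def}
A \emph{$\BG_n$-manifold} is a compact complex manifold deformation equivalent to such a $Q$, for some choice of $E$, $\cL$ and $\lambda$.
\end{Def}

\begin{Thm}[R\'ios Ortiz \cite{RO}]\label{thm:main}
If $n\geq2$, then no $\BG_n$-manifold is formal over $\Q$, over $\R$, or over $\C$.
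\end{Thm}

As in \cite{RO}, the computations take place on the spaces
\[
R=\Bigl\{(s_1,\dots,s_m)\in S^m:\sum_j\pi(s_j)=0\Bigr\},
\qquad N=R/F,\qquad X=N/S_m.
\]
Here $F$ acts on all factors at once, and the symmetric group $S_m$ permutes them.

\subsection{Strategy of proof}

The surface $S$ has a real coframe $x,y,z,\zeta$ with $x,y,z$ closed and $d\zeta=xy$. Summing the closed forms $yz\zeta$, $zx\zeta$, $xy\zeta$ over the $m$ factors suggests three cocycles $\kappa_1,\kappa_2,\kappa_3$. They live on a circle bundle over $X$, which we treat algebraically by adjoining a generator $\theta$ of degree one. Write $\oint$ for integration along the circle.

Over a formal base, expanding the product shows that $\oint\kappa_1\kappa_2\kappa_3$ lies in the ideal generated by the classes $\oint\kappa_i\kappa_j$. On the other hand, $\oint\kappa_1\kappa_2\kappa_3$ restricts to a volume form on the locus $s_3=\dots=s_m$ in $N$. So it pairs nontrivially with some class $\nu$ on $X$. This $\nu$ annihilates every $\oint\kappa_i\kappa_j$, because $\H^3(X)=0$. Both properties of $\nu$ survive pullback to $Q$, so $Q$ is not formal.

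\subsection{Relation with previous work}

The closest work is \cite{RO}. The use of $X$ and of the map $Q\to X$, the finite-dimensional model of $X$, and the vanishing of $\H^3(X)$ all come from that paper; we prove again what we need of them. Up to a nonzero scalar, $\oint\kappa_1\kappa_2\kappa_3$ is also the obstruction class of \cite{RO}. It appears there as an $a$-Massey product in the sense of \cite{FM,CFM}.

We replace the two steps that carry the weight of that proof. First, \cite[\S4]{RO} detects the class by tensor contractions in degree $4n$. Once the class is written as a product and restricted to three points, one monomial suffices (Proposition~\ref{prop:product}). Second, \cite{RO} deduces the nonformality of $X$ from the obstruction theorem of \cite{CFM}. It then passes to $Q$ by the domination theorem of Milivojevi\'c--Stelzig--Zoller \cite{MSZ}, whose proof uses $A_\infty$-bimodules. Here the identity of Lemma~\ref{lem:identity}, applied directly on $Q$, replaces both theorems. Apart from the construction of $Q$, we quote only textbook topology.

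Modeling a circle bundle over a formal base by $\H^*\otimes\Lambda(\theta)$ is a standard device; see for instance \cite{BFMT,Zhou}. Removing indeterminacy by multiplying with a further class is an idea that Taylor \cite{Taylor} used for triple Massey products, and \cite{NN} studies a related fourth-order invariant. Kurnosov and R\'ios Ortiz \cite{KRO} identify the class that serves as our Euler class, up to scale, with the class of the Lagrangian fibration $Q\to\mathbb P^n$. We do not use this.

\section{Formality, circle bundles, and finite quotients}

Forms, cohomology and commutative differential graded algebras (cdgas) have complex coefficients. A cdga is \emph{formal} if a zigzag of quasi-isomorphisms joins it to a cdga with zero differential. A \emph{model} of a space $Y$ is a cdga joined in this way to Sullivan's algebra $\APL(Y)$ of polynomial forms, and $Y$ is \emph{formal} if $\APL(Y)$ is.

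Given a cdga $A$ and a cocycle $e\in A^2$, put
\[
A[\theta]=A\oplus\theta A,\qquad \deg\theta=1,\qquad d\theta=e,
\qquad \oint(\eta+\theta a)=a\quad(\eta,a\in A).
\]
The map $\oint$ anticommutes with $d$, so it induces $\oint:\H^k(A[\theta])\to\H^{k-1}(A)$.

\begin{Lem}\label{lem:extension}
\begin{enumerate}
\item[(i)] A morphism $f:A\to A'$ extends to a morphism $A[\theta]\to A'[\theta]$ commuting with $\oint$, where $d\theta=f(e)$ in the target. If $f$ is a quasi-isomorphism, so is the extension.
\item[(ii)] Up to an isomorphism commuting with $\oint$, the cdga $A[\theta]$ depends only on the class of $e$.
\end{enumerate}
\end{Lem}

\begin{proof}
For (i), send $\theta$ to $\theta$ and apply the five lemma to the cohomology sequence of $0\to A\to A[\theta]\to A\to0$. For (ii), if $d\theta'=e+dc$, send $\theta'$ to $\theta+c$.
\end{proof}

Thus the rings $\H^*(A)$ and $\H^*(A[\theta])$, and the map $\oint$ between them, can be transported along any zigzag of quasi-isomorphisms starting at $A$. The next lemma is our only use of formality.

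\begin{Lem}\label{lem:identity}
Let $A$ be formal, let $e\in A^2$ be a cocycle, and let $\kappa_1,\kappa_2,\kappa_3\in\H^3(A[\theta])$. Then there are $\eta_1,\eta_2,\eta_3\in\H^3(A)$ with
\begin{equation}\label{eq:identity}
2\oint\kappa_1\kappa_2\kappa_3
=\Bigl(\oint\kappa_1\kappa_2\Bigr)\eta_3
+\Bigl(\oint\kappa_2\kappa_3\Bigr)\eta_1
+\Bigl(\oint\kappa_3\kappa_1\Bigr)\eta_2 .
\end{equation}
\end{Lem}

\begin{proof}
By Lemma~\ref{lem:extension} we may assume that $A$ has zero differential. Represent $\kappa_i$ by $\eta_i+\theta a_i$, so that $\eta_i\in A^3=\H^3(A)$. Since $\theta^2=0$,
\[
\oint\kappa_1\kappa_2\kappa_3=a_1\eta_2\eta_3+a_2\eta_3\eta_1+a_3\eta_1\eta_2,
\qquad
\Bigl(\oint\kappa_1\kappa_2\Bigr)\eta_3=a_1\eta_2\eta_3+a_2\eta_3\eta_1 .
\]
Sum the second formula over the cyclic permutations of $(1,2,3)$.
\end{proof}

We say that $\H^*(Y)$ satisfies \emph{Poincar\'e duality in dimension $D$} if $\H^D(Y)\cong\C$ and all the pairings $\H^k(Y)\times\H^{D-k}(Y)\to\H^D(Y)$ are perfect.

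\begin{Prop}\label{prop:criterion}
Let $g:Y'\to Y$ be a continuous map and let $A$ be a model of $Y$. Suppose that:
\begin{enumerate}
\item[(a)] $\H^*(Y)$ satisfies Poincar\'e duality in dimension $D$, and $g^*$ is nonzero on $\H^D(Y)$;
\item[(b)] $\H^3(A)=0$;
\item[(c)] for some cocycle $e\in A^2$ and some $\kappa_1,\kappa_2,\kappa_3\in\H^3(A[\theta])$, the class $\mu=\oint\kappa_1\kappa_2\kappa_3\in\H^8(A)$ is nonzero.
\end{enumerate}
Then $Y'$ is not formal.
\end{Prop}

\begin{proof}
By Lemma~\ref{lem:extension} we may take $A=\APL(Y)$. Choose $\nu\in\H^{D-8}(Y)$ with $\nu\mu\neq0$. The classes $\nu\oint\kappa_i\kappa_j$ vanish, because they lie in $\H^{D-3}(Y)$, which is dual to $\H^3(Y)=0$. If $Y'$ were formal, \eqref{eq:identity} would hold for the cocycle $g^*e\in\APL(Y')$ and the classes $g^*\kappa_i$. Multiplying it on the left by $g^*\nu$ would give $2g^*(\nu\mu)=0$, contrary to (a).
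\end{proof}

Finite quotients of manifolds supply the duality in (a).

\begin{Lem}\label{lem:quotient}
Suppose that a finite group $G$ acts by orientation-preserving diffeomorphisms on a closed connected oriented manifold $M$ of dimension $D$. Then $\Omega^*(M)^G$ is a model of $M/G$, and $\H^*(M/G)$ satisfies Poincar\'e duality in dimension $D$.
\end{Lem}

\begin{proof}
Pullback identifies $\H^*(M/G)$ with $\H^*(M)^G$ \cite[Chapter~III]{Bredon}, and taking $G$-invariants commutes with cohomology. Hence $\APL(M/G)\to\APL(M)^G$ is a quasi-isomorphism. The de Rham zigzag of quasi-isomorphisms between $\APL(M)$ and $\Omega^*(M)$ is natural for smooth maps \cite[\S11]{FHT}, so it restricts to such a zigzag between the invariants. Finally, if $\alpha\in\H^*(M)^G$ and $\int_M\alpha\beta\neq0$, averaging $\beta$ over $G$ leaves the integral unchanged. So duality passes from $\H^*(M)$ to $\H^*(M)^G$.
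\end{proof}

\section{The invariant algebra and three cocycles}\label{sec:algebra}

Let $\cE$ be the exterior algebra on elements $x_j,y_j,u_j,v_j$ of degree one, $1\leq j\leq m$, subject to
\[
\sum_jx_j=\sum_jy_j=\sum_ju_j=\sum_jv_j=0 .
\]
Its differential is given by
\begin{equation}\label{eq:structure}
dx_j=dy_j=du_j=0,\qquad dv_j=x_jy_j-e,\qquad\text{where}\quad e=\frac1m\sum_jx_jy_j .
\end{equation}
The group $S_m$ permutes the indices, and we set $\cA=\cE^{S_m}$. We show in Section~\ref{sec:geometry} that $\cA$ is a model of $X$.

Adjoin $\theta$ with $d\theta=e$ and put $\zeta_j=v_j+\theta$. Then $d\zeta_j=x_jy_j$. Since $x_j^2=y_j^2=0$, the elements
\begin{equation}\label{eq:kappa}
\kappa_1=\sum_jy_ju_j\zeta_j,\qquad
\kappa_2=\sum_ju_jx_j\zeta_j,\qquad
\kappa_3=\sum_jx_jy_j\zeta_j
\end{equation}
of $\cA[\theta]$ are closed term by term.

\subsection{Cohomology in degree three}

The following statement is \cite[Lemma~3.1]{RO}. We find the invariant cubics by averaging and then conclude as in that paper.

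\begin{Lem}\label{lem:H3}
$\H^3(\cA)=0$.
\end{Lem}

\begin{proof}
Let each of $r,s,t$ be one of the letters $x,y,u,v$, and put $p=\sum_jr_js_jt_j$. From $\sum_jt_j=0$ we get $\sum_{i\neq j}r_is_it_j=-p$, and likewise for the other two patterns with exactly two equal indices. The sum of $r_is_jt_l$ over all triples is zero, so its sum over triples of distinct indices is $2p$. Hence the $S_m$-average of any monomial $r_is_jt_l$ is a multiple of $p$. As $p=0$ when a letter is repeated, $\cA^3$ is spanned by
\[
\sum_jx_jy_ju_j,\qquad \sum_jy_ju_jv_j,\qquad \sum_ju_jx_jv_j,\qquad \sum_jx_jy_jv_j .
\]
The first element equals $d\sum_jv_ju_j$. It remains to see that the differentials of the other three,
\[
-e\sum_jy_ju_j,\qquad -e\sum_ju_jx_j,\qquad -e\sum_jx_jy_j,
\]
are linearly independent. Their multidegrees in $(x,y,u)$ differ, so it is enough that each is nonzero. An orthonormal basis of the sum-zero hyperplane of $\R^m$ gives free generators $x'_a,y'_a,u'_a,v'_a$ of $\cE$, $1\leq a\leq n$, with $\sum_jr_js_j=\sum_ar'_as'_a$ for all letters $r,s$. Since $n\geq2$, the three differentials contain the monomials $x'_1y'_1y'_2u'_2$, $x'_1y'_1u'_2x'_2$ and $x'_1y'_1x'_2y'_2$, respectively, with nonzero coefficients.
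\end{proof}

\section{A nonzero product on three points}

\begin{Prop}\label{prop:product}
For the cocycles \eqref{eq:kappa}, the class of $\oint\kappa_1\kappa_2\kappa_3$ in $\H^8(\cA)$ is nonzero.
\end{Prop}

\begin{proof}
Put $k=m-2\geq1$. Let $\overline{\cE}$ be the quotient of $\cE$ by the relations $r_3=r_4=\dots=r_m$, for $r=x,y,u,v$. The differential descends, because $d(v_j-v_3)=x_jy_j-x_3y_3$. In the quotient,
\begin{equation}\label{eq:third}
r_3=-(r_1+r_2)/k,
\end{equation}
and $\overline{\cE}$ is the exterior algebra on the eight generators with index $1$ or $2$. Its differential vanishes in degree seven. Indeed, a monomial of that degree contains $x_1x_2$ or $y_1y_2$, and $d$ inserts both an $x$ and a $y$. It therefore suffices to show that $\oint\kappa_1\kappa_2\kappa_3$ has nonzero image in $\overline{\cE}$.

We compute in $\overline{\cE}[\theta]$. Each sum in \eqref{eq:kappa} now has three terms, the third with multiplicity $k$. Since $\zeta_j^2=0$,
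\[
\kappa_1\kappa_2\kappa_3=k\sum_{\{i,j,l\}=\{1,2,3\}}P_{ijl},
\qquad
P_{ijl}=(y_iu_i)(u_jx_j)(x_ly_l)\,\zeta_i\zeta_j\zeta_l .
\]
Write $\omega_j=x_jy_ju_j$. When $x_3y_3$ is expanded by \eqref{eq:third}, only the term $x_1y_2$ contributes to $P_{123}$, so
\[
P_{123}=k^{-2}(y_1u_1)(u_2x_2)(x_1y_2)\,\zeta_1\zeta_2\zeta_3
=k^{-2}\,\omega_1\omega_2\,\zeta_1\zeta_2\zeta_3 .
\]
Two automorphisms of the graded algebra $\overline{\cE}[\theta]$ fix the right-hand side. One is the substitution $x\mapsto y\mapsto u\mapsto x$, which fixes each $\omega_j$ and sends $P_{ijl}$ to $P_{lij}$. The other exchanges the indices $1$ and $2$, and changes the sign of both $\omega_1\omega_2$ and $\zeta_1\zeta_2\zeta_3$. Together they permute the six terms $P_{ijl}$ transitively, so all six are equal.

Finally, $\oint\zeta_1\zeta_2\zeta_3=v_1v_2+v_2v_3+v_3v_1=(1+2/k)\,v_1v_2$ by \eqref{eq:third}. Hence, in $\overline{\cE}$,
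\[
\oint\kappa_1\kappa_2\kappa_3=\frac{6m}{k^2}\,\omega_1\omega_2\,v_1v_2\neq0 . \qedhere
\]
\end{proof}

\section{From the algebra to Bogomolov--Guan manifolds}\label{sec:geometry}

\subsection{The model of the symmetric quotient}

\begin{Prop}\label{prop:model}
The space $X$ has $\cA$ as a model, and $\H^*(X)$ satisfies Poincar\'e duality in dimension $4n$.
\end{Prop}

\begin{proof}
Give $\cL$ a Hermitian metric with translation-invariant curvature. Write its Chern connection form on $\cL^\times$ as $\partial\log\|\cdot\|^2=z+\sqrt{-1}\,\zeta$, with $z$ and $\zeta$ real. It descends to a connection on the principal $F$-bundle $S\to E$. The form $z=d\log\|\cdot\|$ is closed, and $d\zeta$ is the pullback of an invariant $2$-form on $E$, nonzero because $\deg\cL\neq0$. So $d\zeta=xy$ for some basis $x,y$ of the invariant real $1$-forms on $E$.

Let $x_j,y_j,z_j,\zeta_j$ be the pullbacks of these forms to $R$ from the $j$-th factor. Then $\sum_jx_j=\sum_jy_j=0$. The forms $x_j$, $y_j$ and
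\[
u_j=z_j-\frac1m\sum_iz_i,\qquad v_j=\zeta_j-\frac1m\sum_i\zeta_i
\]
are invariant under the diagonal action of $F$ and vanish along its orbits, so they descend to $N$. They satisfy the relations of $\cE$ and the equations \eqref{eq:structure}. We obtain an $S_m$-equivariant morphism $\cE\to\Omega^*(N)$.

That this is a quasi-isomorphism is a case of Nomizu's theorem \cite{Nomizu}, which we can check directly. The manifold $N$ is a principal bundle over the torus $B=\ker(E^m\to E)\cong E^n$, with structure group the torus $T=F^m/F$. The forms $x_j,y_j$ with $j\leq n$ are a basis of the invariant $1$-forms on $B$, and the forms $u_j,v_j$ with $j\leq n$ are the components of a connection. So our morphism is the composite
\[
\cE=\Omega^*(B)^B\otimes\Lambda(u_j,v_j)_{j\leq n}
\ \subset\ \Omega^*(B)\otimes\Lambda(u_j,v_j)_{j\leq n}=\Omega^*(N)^T
\ \subset\ \Omega^*(N).
\]
Forms invariant under a compact connected group compute de Rham cohomology. Hence the second inclusion is a quasi-isomorphism, and so is $\Omega^*(B)^B\subset\Omega^*(B)$. Applying Lemma~\ref{lem:extension}(i) to the latter $2n$ times settles the first inclusion.

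Thus $\cA\to\Omega^*(N)^{S_m}$ is a quasi-isomorphism. Since $N$ is a compact connected complex manifold of dimension $2n$ on which $S_m$ acts holomorphically, Lemma~\ref{lem:quotient} finishes the proof.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The Hilbert--Chow map $W\to R/S_m$ is $F$-equivariant, and it is an isomorphism over the dense open set of configurations of $m$ distinct points. Dividing by $F$ and composing with \eqref{eq:cover} gives a map
\[
g:Q\longrightarrow W/F\longrightarrow X .
\]
A general point of $X$ is smooth and has $m^2$ preimages, at each of which $g$ is a local biholomorphism. The local orientation class at such a point defines a class in $\H^{4n}(X)$ whose pullback takes the value $m^2$ on $[Q]$. So $g^*$ is nonzero on $\H^{4n}(X)$.

Together with Proposition~\ref{prop:model}, this is hypothesis (a) of Proposition~\ref{prop:criterion} for the map $g$ and the model $\cA$. Hypothesis (b) is Lemma~\ref{lem:H3}, and hypothesis (c) is Proposition~\ref{prop:product}. Hence $Q$ is not formal over $\C$. Formality over $\Q$ or $\R$ would imply formality over $\C$ by extension of scalars, so these fail as well. By Ehresmann's theorem, every $\BG_n$-manifold is diffeomorphic to one of the manifolds $Q$.
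\end{proof}

\section{A further question}

The classes $\oint\kappa_i\kappa_j$ in \eqref{eq:identity} represent ordinary triple Massey products, and the proof never has to decide whether they vanish. For $n=2$ they do vanish, since $\H^5(X)$ is then dual to $\H^3(X)=0$. The manifold $Q$ has more cohomology than $X$, however, which suggests the following question.

\begin{Ques}
Is there a triple Massey product on $Q$, given by one formula for all $n\geq2$, that detects its nonformality?
\end{Ques}

\begin{thebibliography}{DGMS75}

\bibitem[BFMT16]{BFMT}
I.~Biswas, M.~Fern\'andez, V.~Mu\~noz, and A.~Tralle.
On formality of Sasakian manifolds.
\emph{J. Topol.}, 9(1):161--180, 2016.

\bibitem[BKKY22]{BKKY}
F.~Bogomolov, N.~Kurnosov, A.~Kuznetsova, and E.~Yasinsky.
Geometry and automorphisms of non-K\"ahler holomorphic symplectic manifolds.
\emph{Int. Math. Res. Not. IMRN}, 2022(16):12302--12341, 2022.

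\bibitem[Bog96]{Bog}
F.~A. Bogomolov.
On Guan's examples of simply connected non-K\"ahler compact complex manifolds.
\emph{Amer. J. Math.}, 118(5):1037--1046, 1996.

\bibitem[Bre72]{Bredon}
G.~E. Bredon.
\emph{Introduction to Compact Transformation Groups}.
Academic Press, 1972.

\bibitem[CFM08]{CFM}
G.~R. Cavalcanti, M.~Fern\'andez, and V.~Mu\~noz.
Symplectic resolutions, Lefschetz property and formality.
\emph{Adv. Math.}, 218(2):576--599, 2008.

\bibitem[DGMS75]{DGMS}
P.~Deligne, P.~Griffiths, J.~Morgan, and D.~Sullivan.
Real homotopy theory of K\"ahler manifolds.
\emph{Invent. Math.}, 29(3):245--274, 1975.

\bibitem[FHT01]{FHT}
Y.~F\'elix, S.~Halperin, and J.-C. Thomas.
\emph{Rational Homotopy Theory}.
Graduate Texts in Mathematics 205, Springer, 2001.

\bibitem[FM08]{FM}
M.~Fern\'andez and V.~Mu\~noz.
An 8-dimensional nonformal, simply connected, symplectic manifold.
\emph{Ann. of Math. (2)}, 167(3):1045--1054, 2008.

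\bibitem[Gua95a]{GuanII}
D.~Guan.
Examples of compact holomorphic symplectic manifolds which are not K\"ahlerian. II.
\emph{Invent. Math.}, 121(1):135--145, 1995.

\bibitem[Gua95b]{GuanIII}
D.~Guan.
Examples of compact holomorphic symplectic manifolds which are not K\"ahlerian. III.
\emph{Internat. J. Math.}, 6(5):709--718, 1995.

\bibitem[Gua25]{Guan25}
D.~Guan.
Examples of compact simply connected holomorphic symplectic manifolds which are not formal.
\emph{Axioms}, 14(3):226, 2025.

\bibitem[KRO26]{KRO}
N.~Kurnosov and \'A.~D. R\'ios Ortiz.
Hodge theory and topology of Bogomolov--Guan manifolds.
arXiv:2611.01210, 2026.

\bibitem[MSZ23]{MSZ}
A.~Milivojevi\'c, J.~Stelzig, and L.~Zoller.
Formality is preserved under domination.
arXiv:2306.12364, 2023.

\bibitem[NN21]{NN}
C.~Nagy and J.~Nordstr\"om.
Rational homotopy and simply-connected 8-manifolds.
arXiv:2105.13660, 2021.

\bibitem[Nom54]{Nomizu}
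K.~Nomizu.
On the cohomology of compact homogeneous spaces of nilpotent Lie groups.
\emph{Ann. of Math. (2)}, 59(3):531--538, 1954.

\bibitem[RO26]{RO}
\'A.~D. R\'ios Ortiz.
Bogomolov--Guan manifolds are not formal.
arXiv:2609.26768, 2026.

\bibitem[Tay10]{Taylor}
L.~R. Taylor.
Controlling indeterminacy in Massey triple products.
\emph{Geom. Dedicata}, 148:371--389, 2010.

\bibitem[Zho23]{Zhou}
J.~Zhou.
Formality of sphere bundles.
arXiv:2304.09594, 2023.

\end{thebibliography}

\end{document}
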